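\documentclass[10pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\S{{\mathcal S}}
\def\U{{\mathcal U}}

\title{Growth Thresholds for the Pointwise Ergodic Theorem in $L^1$}
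\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate, up to a factor $(\log k)^\epsilon$, the point at which growth alone rules out an $L^1$ pointwise ergodic theorem along a sequence $\{a_k\}$. If $a_{k+1}\geq a_k+a_{\ell(k)}$ with $\ell(k)\sim k$, the theorem fails in every non-atomic ergodic system, whereas it can hold with $\ell(k)=\lfloor k/(\log k)^\epsilon\rfloor$. More generally, the gaps of a good sequence can be confined between $g(k)$ and $6g(k(\log k)^\epsilon)$ for any nondecreasing unbounded $g$. The negative result covers every sequence with $a_{k+1}/a_k-1\gg k^{-1}\log k$, which is within one logarithm of Birkhoff's case $a_k=k$. Beyond that point we determine the largest Orlicz class on which convergence can hold, and exactly which subsequences of the averages can converge on all of $L^1$.
\end{abstract}

\section{Introduction}
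The more thinly an orbit is sampled, the more regularity one expects to need before the sample averages converge almost everywhere. When convergence fails, two remedies are available: restrict the class of functions, or pass to a subsequence of the averages. This paper asks at what rate of growth some remedy becomes unavoidable for integrable functions, and how much of each is then required.

Throughout, $(X,\F,P,\tau)$ is a probability space with an invertible measure-preserving transformation, $\I$ is its invariant $\sigma$-algebra, $\{a_k\}$ is a strictly increasing sequence of positive integers, and
$$A_Nf(x):=\frac1N\sum_{k=1}^N f(\tau^{a_k}x).$$
\begin{definition}
The sequence $\{a_k\}$ is \emph{$L^1$-good} if $A_Nf$ converges a.e.\ for every system and every $f\in L^1(X)$.
\end{definition}
Rosenblatt and Wierdl \cite{RW} conjectured that the gaps $a_{k+1}-a_k$ of an $L^1$-good sequence cannot tend to infinity. This was disproved by Buczolich \cite{Buc} and by Urban and Zienkiewicz \cite{UZ}. The known examples now include $\lfloor k^c\rfloor$ for $1<c<7/6$ \cite{Mirek,KS}, random sequences of at most quadratic growth \cite{LaVrandom,BCK}, and Christ's sequences with $a_k\asymp k^d$ for each integer $d\geq2$ \cite{Christ}. Daskalakis, Mirek and Wierdl \cite{DMW} recently proved convergence in $L^p$, $p>1$, along $\lfloor\exp((\log k)^c)\rfloor$ for $1<c<8/7$. They note that an $L^1$ theorem at such a rate would go beyond Christ's examples.

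The general obstructions in the literature lie far from these examples. Lacunary sequences are bad \cite{Bellow}, and so is every sequence with $a_{k+1}/a_k\geq1+(\log k)^{-1/2+\epsilon}$ (\cite{JW}; see also \cite{MRW}). For $L^2$ there is little room for improvement, since Jones, Lacey and Wierdl \cite{JLW} found a good sequence with $a_{k+1}/a_k\geq 1+(\log k)^{-1-\epsilon}$.

For $L^1$ we prove a positive and a negative theorem which nearly meet.
\begin{theorem}
\label{positive}
Let $g:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded, and let $\epsilon>0$. There is a sequence with
$$g(k)\leq a_{k+1}-a_k\leq 6\,g\big(k(\log k)^\epsilon\big)\qquad\text{for all large }k,$$
such that in every system $\sup_N|A_Nf|$ is of weak type $(1,1)$, and $A_Nf\to\E[f|\I]$ a.e.\ for all $f\in L^1(X)$.
\end{theorem}
\begin{theorem}
\label{negative}
Suppose that
\begin{equation}
\label{lag}
a_{k+1}\geq a_k+a_{\ell(k)}\quad\text{for all large }k,\qquad\text{where }\ell(k)\leq k\text{ and }\ell(k)/k\to1,
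\end{equation}
or that
\begin{equation}
\label{ratio}
\frac{k}{\log k}\left(\frac{a_{k+1}}{a_k}-1\right)\to\infty.
\end{equation}
Then every non-atomic ergodic system carries an $f\geq0$ in $L^1(X)$ with $\limsup_N A_Nf=\infty$ a.e.
\end{theorem}
Theorem \ref{negative} assumes nothing about the arithmetic or the distribution of the sequence. It shows that the critical size of $a_{k+1}/a_k-1$, which for $L^2$ is a negative power of $\log k$, lies for $L^1$ between $1/k$ and $(\log k)/k$. It also shows that the factor $(\log k)^\epsilon$ in Theorem \ref{positive} cannot be replaced by $1+o(1)$:
\begin{corollary}
\label{meet}
Let $\epsilon,\gamma>0$ and $c>1$. The inequalities below are meant for all large $k$.
\begin{enumerate}
\item[(i)] Some $L^1$-good sequence satisfies $a_{k+1}\geq a_k+a_{\lfloor k/(\log k)^\epsilon\rfloor}$, but none satisfies (\ref{lag}).
\item[(ii)] Some $L^1$-good sequence satisfies $k^\gamma\leq\log(a_{k+1}-a_k)\leq k^\gamma(\log k)^\epsilon$, but none has $\log(a_{k+1}-a_k)\sim k^\gamma$.
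\item[(iii)] Some $L^1$-good sequence has $\log a_k\sim(\log k)^c$.
\end{enumerate}
\end{corollary}
Past the point (\ref{ratio}) we turn to the two remedies. LaVictoire \cite{LaV}, extending an $L^p$ theorem of Bellow, Jones and Rosenblatt, showed that probability measures on $\Z$ whose Fourier transforms tend to $0$ uniformly on compact subsets of $(0,1)$ always have a subsequence that is good for $L^1$. It is natural to ask how sparse such a subsequence must be, and here there is an exact answer.

Let $\omega:[0,\infty)\to[2,\infty)$ be nondecreasing, and suppose that for some $c\in(0,1)$ and all large $t$,
\begin{equation}
\label{omega}
(\log t)^{1+c}\leq\omega(t)\leq t^{1-c},\qquad \omega(t^2)\leq\omega(t)^{1/c}.
\end{equation}
For nondecreasing $\phi:[0,\infty)\to[1,\infty)$, write $L\phi(L)$ for the class of $f$ with $\int|f|\,\phi(|f|)\,dP<\infty$. Call $N_1,\dots,N_J$ a \emph{doubling chain} of length $J$ if $N_{j+1}\geq2N_j$ for each $j$.
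\begin{theorem}
\label{threshold}
Consider the sequences with $a_{k+1}/a_k\geq1+\omega(k)/k$ for all large $k$.
\begin{enumerate}
\item[(a)] There is such a sequence for which $A_Nf$ converges a.e.\ for every system and every $f\in L\phi(L)$ if and only if
$$\liminf_{t\to\infty}\frac{\phi(t)}{\log\omega(t)}>0.$$
\item[(b)] Let $\S\subset\N$ be infinite. There is such a sequence for which $\{A_Nf\}_{N\in\S}$ converges a.e.\ for every system and every $f\in L^1(X)$ if and only if the doubling chains contained in the sets $\S\cap[n,n\omega(n)]$, $n\geq1$, have bounded length.
\end{enumerate}
One sequence serves for all admissible $\phi$ and $\S$. When either condition fails, the corresponding divergence occurs for every such sequence, almost everywhere, in every non-atomic ergodic system.
\end{theorem}
\begin{remark}
For $\omega(k)=k^\gamma$ with $0<\gamma<1$, which corresponds to growth like $\exp(Ck^\gamma)$, the optimal class is $L\log L$. The times $2^{2^j}$ can then be good for $L^1$, while the times $2^{j^{100}}$ never are. For $\omega(k)=(\log k)^\gamma$ with $\gamma>1$, the optimal class is $L\log\log L$.
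\end{remark}
\begin{remark}
Two logarithmic gaps remain. We do not decide whether an $L^1$-good sequence can satisfy $a_{k+1}\geq a_k+a_{\lfloor k/2\rfloor}$, or whether one can satisfy $k(a_{k+1}/a_k-1)\to\infty$. Part (iii) of Corollary \ref{meet} concerns a constructed sequence, and not the particular sequence of \cite{DMW}.
\end{remark}

\section{Positive Result: Prescribed Gaps}
The sequence in Theorem \ref{positive} is periodic on each of a succession of blocks of indices; Buczolich's example \cite{Buc} is also assembled from periodic pieces. Within a block, the averages are ordinary ergodic averages for a power of $\tau$, applied after one fixed sparse measure. We split $f$ by height, treating the large values by counting supports and the small values in $L^2$, as in \cite{UZ,Christ}. The intermediate values are treated separately, as in \cite{STW,LaV}. This is affordable because each height is intermediate for boundedly many blocks.

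The factor $(\log k)^\epsilon$ comes from the Fourier estimate for the sparse measure. To keep the loss in that estimate polylogarithmic in $k$, however large $g$ is, we sample from a generalized progression of polylogarithmic rank instead of from an interval.

We write $e(\gamma)=e^{2\pi i\gamma}$. For a finitely supported measure $\mu$ on $\Z$, put $\mu f(x):=\sum_j\mu(j)f(\tau^jx)$, so that $\|\mu f\|_2\leq\|\hat\mu\|_\infty\|f\|_2$. Let $u_{q,l}$ be the uniform probability measure on $q\{0,\dots,l-1\}$, and let $M_qf:=\sup_l u_{q,l}|f|$. By the maximal ergodic theorem, $M_q$ is of weak type $(1,1)$ with constant $1$ and has norm at most $2$ on $L^2$. We will use a standard estimate of Salem--Zygmund type.
\begin{lemma}
\label{sample}
Let $D\geq1$ and $L,R\geq2$ be integers, and let $\xi_1,\dots,\xi_R$ be independent random vectors in $\{0,\dots,L\}^D$. With probability at least $1-R^{-4}$,
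$$\sup_{\theta\in\T^D}\left|\frac1R\sum_{r=1}^R\big(e(\xi_r\cdot\theta)-\E\, e(\xi_r\cdot\theta)\big)\right|^2\leq C\,\frac{D\log(DLR)}R,$$
where $C$ is absolute.
\end{lemma}
\begin{proof}
Moving $\theta$ to the nearest point of the grid of mesh $(DLR)^{-1}$ changes the average by at most $4\pi/R$. At each of the $(DLR)^D$ grid points, Hoeffding's inequality bounds the probability that the average exceeds $t$ in modulus by $4e^{-Rt^2/4}$. Take $t^2=4(D+4)R^{-1}\log(DLR)$.
\end{proof}

We now construct the sequence. Constants in this section may depend on $\epsilon$. Let $\eta:=\epsilon/3$ and
$$\kappa_0:=2,\qquad \kappa_{m+1}:=\kappa_m+\lceil\eta\log_2\kappa_m\rceil,\qquad k_m:=2^{\kappa_m},\qquad \Lambda_m:=k_{m+1}^{\,m}.$$
Then $\kappa_m\geq m+2$, $\kappa_{m+1}/\kappa_m\to1$, and $\max(2,\kappa_m^\eta)\leq k_{m+1}/k_m\leq2\kappa_m^\eta$. Let $d_0:=1$, and for $m\geq1$ let $d_m$ be the least power of $2$ which is at least $g(k_{m+1})$. Put
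$$W_m:=\Big\{\sum_{j<m}v_jd_j:\ 0\leq v_j<\min(\Lambda_m,d_{j+1}/d_j)\Big\}\subset[0,d_m).$$
These are mixed radix expansions, so the digits $v_j$ are determined by the sum.

Choose $w_m(r)$, for $0\leq r<k_{m-1}$, independently and uniformly from $W_m$. Define
$$\beta_m:=\frac1{k_{m-1}}\sum_{r=0}^{k_{m-1}-1}\delta_{2d_mr+w_m(r)},\qquad \sigma_m:=\E\beta_m.$$
Apply Lemma \ref{sample} to the vectors formed by the digits of $w_m(r)$ together with $r$. Here $D=m+1$, $L=\Lambda_m$ and $\theta=(d_0\gamma,\dots,d_{m-1}\gamma,2d_m\gamma)$. Since $\log\Lambda_m\leq C\kappa_m^2$, we may fix the $w_m(r)$ so that
\begin{equation}
\label{fourier}
\|\hat\beta_m-\hat\sigma_m\|_\infty^2\leq C\kappa_m^3/k_{m-1}.
\end{equation}
Extend $w_m$ to $\Z$ with period $k_{m-1}$. Set $c_1:=2k_1$ and $c_{m+1}:=c_m+2d_m(k_{m+1}-k_m)$. Let $a_k:=k$ for $k\leq k_1$, and for $m\geq1$ let
$$a_{k_m+1+r}:=c_m+2d_mr+w_m(r),\qquad 0\leq r<k_{m+1}-k_m.$$
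For $k_m<k\leq k_{m+1}$ we have $d_m<a_{k+1}-a_k<3d_{m+1}$. The gap therefore lies between $g(k)$ and $6g(k_{m+2})$. Also $k_{m+2}\leq4\kappa_{m+1}^{2\eta}k\leq k(\log k)^\epsilon$ for large $k$. Thus the gaps are as claimed.

The averages will be compared with those over the sets
$$B_{m,l}:=c_m+W_m+d_m\{0,\dots,l-1\},\qquad 2k_m\leq l\leq2k_{m+1},$$
which have $l|W_m|$ elements. These sets need not have bounded doubling, but they satisfy a form of Shulman's temperedness condition. Let $\Gamma_m:=\{0\}\cup\bigcup_{1\leq i<m}B_{i,2k_{i+1}}$.
\begin{lemma}
\label{tempered}
For $m\geq1$ and $2k_m\leq l\leq 2k_{m+1}$, we have $|B_{m,l}-\Gamma_m|\leq9\,|B_{m,l}|$.
\end{lemma}
\begin{proof}
We may assume $m\geq2$, so that $k_m\leq\Lambda_{m-1}$. By the definitions of $c_i$ and $W_i$, every $y\in\Gamma_m$ satisfies $y\leq4d_mk_m$ and can be written as
$$y=\sum_{j<m}n_jd_j,\qquad 0\leq n_j\leq3\Lambda_{m-1}.$$
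Divide $\{0,\dots,m\}$ into runs of consecutive indices by cutting after each $j<m$ with $d_{j+1}/d_j>\Lambda_m$. Then $B_{m,l}-c_m$ is a direct sum of arithmetic progressions, one for each run. A run $[s,t]$ with $t<m$ gives the multiples of $d_s$ in $[0,\Lambda_md_t)$. The last run $[s,m]$ gives the multiples of $d_s$ in $[0,ld_m)$.

For a run $[s,t]$ with $t<m$, the part of $y$ with indices in the run is a multiple of $d_s$ in $[0,3m\Lambda_{m-1}d_t]$. Subtracting all such multiples enlarges the progression by a factor at most
$$1+3m\Lambda_{m-1}/\Lambda_m\leq1+3m2^{-m-3}\leq1+1/m.$$
For the last run, the part of $y$ is a multiple of $d_s$ in $[0,4d_mk_m]$, and the factor is at most $1+4k_m/l\leq3$. The product of all the factors is at most $3(1+1/m)^m<9$.
\end{proof}
The next lemma is a variant of Lindenstrauss's maximal inequality for tempered sequences \cite{Lin}, in which each $m$ carries a whole family of sets.
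\begin{lemma}
\label{cover}
The operator $\B f(x):=\sup_{m,l}|B_{m,l}|^{-1}\sum_{b\in B_{m,l}}|f(\tau^bx)|$ is of weak type $(1,1)$, with constant at most $20$.
\end{lemma}
\begin{proof}
By Calder\'on's transference principle \cite{Cal}, it is enough to treat the shift on $\Z$ and $f\geq0$. Let $F$ be a finite set on which $\B f>\lambda$. For $x\in F$, choose $m(x)$ and $l(x)$ so that $f$ has average greater than $\lambda$ on $B(x):=x+B_{m(x),l(x)}$.

We select points of $F$ in decreasing order of $m(x)$, keeping track of the function
$$\Phi:=\sum_{x\text{ selected}}|W_{m(x)}|^{-1}\chi_{B(x)}.$$
At stage $m$, call a point $x$ with $m(x)=m$ \emph{free} if the function $\Phi$ from the earlier stages is at most $1$ throughout $B(x)$. Going from left to right, select each free point that is not yet covered by a segment $x'+d_m\{0,\dots,l(x')-1\}$ with $x'$ selected at this stage. The selected segments are disjoint and cover the free points.

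By this disjointness, stage $m$ adds at most $1$ to $\Phi$. It does so only at points where $\Phi$ was at most $1$. Hence $\Phi\leq2$ throughout. Writing $T:=\sum_{x\text{ selected}}l(x)$, we obtain
$$\lambda T\leq\sum_yf(y)\Phi(y)\leq2\|f\|_1.$$
The number of free points is at most $T$.

Suppose that $x$ is not free. Then some $y\in B(x)$ receives total weight greater than $1$ from sets $B(x')$ with $x'$ selected and $m(x')>m(x)$. For each such $x'$ we have $y-x\in\Gamma_{m(x')}$, so $x\in B(x')-\Gamma_{m(x')}$. Therefore the function
$$\sum_{x'\text{ selected}}|W_{m(x')}|^{-1}\chi_{B(x')-\Gamma_{m(x')}}$$
exceeds $1$ at $x$. Its $\ell^1$ norm is at most $9T$ by Lemma \ref{tempered}. Thus $|F|\leq10T\leq20\lambda^{-1}\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $q_m:=2d_mk_{m-1}$. For a positive multiple $L$ of $k_{m-1}$ with $L\leq k_{m+1}-k_m$, periodicity gives
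$$\mu_{m,L}:=\frac1L\sum_{r=1}^L\delta_{a_{k_m+r}}=u_{q_m,L/k_{m-1}}\ast\delta_{c_m}\ast\beta_m.$$
Let $\nu_{m,L}$ be the same convolution with $\sigma_m$ in place of $\beta_m$. It is the uniform measure on $c_m+W_m+2d_m\{0,\dots,L-1\}$. By (\ref{fourier}) and the $L^2$ bound for $M_{q_m}$,
\begin{equation}
\label{ltwo}
\Big\|\sup_L|(\mu_{m,L}-\nu_{m,L})f|\Big\|_2^2\leq C\kappa_m^3k_{m-1}^{-1}\|f\|_2^2.
\end{equation}
Let $\L_m$ be the set of such $L$ with $L\geq k_m$. It contains both $k_m$ and $k_{m+1}-k_m$. For $f\geq0$, put
$$\M f:=\sup_m\sup_{L\in\L_m}\mu_{m,L}f.$$
If $k_m<N\leq k_{m+1}$, the least $L\in\L_m$ with $L\geq N-k_m$ is at most $N$. Splitting $A_N$ into blocks therefore gives
$$\sup_NA_Nf\leq\sum_{k\leq k_1}f\circ\tau^k+2\M f.$$
By homogeneity, the weak type inequality reduces to showing that $P\{\M f>3\}\leq C\|f\|_1$.

Let $h_m:=k_{m-1}\kappa_m^{-5}$. Write $f=f_m'+f_m''+f_m'''$, where the three terms are the restrictions of $f$ to $\{f\leq h_m\}$, $\{h_m<f\leq k_{m+1}\}$ and $\{f>k_{m+1}\}$.

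\emph{Large values.} The functions $\mu_{m,L}f_m'''$ all vanish outside the union of the sets $\tau^{-a_k}\{f>k_{m+1}\}$, taken over $k_m<k\leq k_{m+1}$ and $m\geq1$. This union has measure at most
$$\sum_mk_{m+1}P\{f>k_{m+1}\}\leq2\|f\|_1.$$

\emph{Intermediate values.} The weak type inequality for $M_{q_m}$ gives $P\{\sup_L\mu_{m,L}f_m''>1\}\leq\|f_m''\|_1$. Let $s:=\lceil6/\eta\rceil$. For large $m$,
$$k_{m-1}/k_{m-1-s}\geq\kappa_{m-1-s}^6\geq\kappa_m^5,$$
so $h_m\geq k_{m-1-s}$. The intervals $(h_m,k_{m+1}]$ therefore have bounded overlap, and $\sum_m\|f_m''\|_1\leq C\|f\|_1$.

\emph{Small values.} For $L\in\L_m$, the support of $\nu_{m,L}$ is half of $B_{m,2L}$. Thus $\nu_{m,L}f_m'\leq2\B f$, and Lemma \ref{cover} applies. For the difference, Chebyshev's inequality and (\ref{ltwo}) give
$$\sum_mP\Big\{\sup_L|(\mu_{m,L}-\nu_{m,L})f_m'|>1\Big\}\leq C\sum_m\frac{\kappa_m^3}{k_{m-1}}\,h_m\|f\|_1=C\sum_m\kappa_m^{-2}\|f\|_1\leq C\|f\|_1.$$
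Together these three estimates prove the maximal inequality.

It remains to prove convergence on a dense class. Invariant functions are fixed by $A_N$, so consider $f=v-v\circ\tau$ with $v$ bounded. The set $W_m$ is a disjoint union of intervals of length at least $\min(\Lambda_m,d_m)$, which tends to infinity. Hence $\sup_L\|\nu_{m,L}f\|_\infty\to0$. The right side of (\ref{ltwo}) is summable in $m$, so $\sup_L|\mu_{m,L}f|\to0$ a.e.

For $k_m<N\leq k_{m+1}$, discard the first $k_1$ terms of $A_Nf$ and the last incomplete period. This costs at most $(k_1+k_{m-1})\|f\|_\infty/k_m$, which tends to $0$. What remains is a combination of terms $\mu_{i,L}f$, $i\leq m$, with nonnegative weights of sum at most $1$. The weight of each fixed $i$ tends to $0$ as $N\to\infty$. So $A_Nf\to0=\E[f|\I]$ a.e. These two kinds of functions span a dense subspace of $L^1(X)$, and the maximal inequality completes the proof.
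\end{proof}

\section{Negative Result: Sums of Separated Terms}
The inequality $a_{k+1}\geq a_k+a_{k-M}$ forces sums of well-separated terms to be distinct, by the argument that gives uniqueness of Zeckendorf representations \cite{Zeck}. We test the averages on a set of such sums. Taking twice as many summands from each successive dyadic block compensates for the factor $1/N$. Many different averages then reach the same height on disjoint sets.
\begin{definition}
A doubling chain $N_1,\dots,N_J$ is \emph{separating} for $\{a_k\}$ if there is an integer $M\geq1$ such that
$$24MN_J\leq N_1^2\qquad\text{and}\qquad a_{k+1}\geq a_k+a_{k-M}\quad\text{for }N_1/2<k\leq N_J.$$
\end{definition}
\begin{proposition}
\label{sumset}
If $N_1,\dots,N_J$ is separating, there are nonempty finite sets $E,F\subset\Z$ such that $|F|\geq JN_1|E|/8$ and
$$\max_{j\leq J}\frac1{N_j}\sum_{k=1}^{N_j}\chi_E(y+a_k)\geq\frac1{N_1}\qquad\text{for all }y\in F.$$
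\end{proposition}
\begin{proof}
Call a set of integers $U\subset(N_1/2,N_J]$ \emph{separated} if its distinct elements differ by more than $M$. Let $\Sigma(U):=\sum_{k\in U}a_k$.

If $U$ is separated with largest element $k$, then $\Sigma(U)<a_{k+1}$. This is clear when $|U|=1$. Otherwise the other elements are at most $k-M-1$, so by induction they contribute less than $a_{k-M}$, and $a_k+a_{k-M}\leq a_{k+1}$.

It follows that $\Sigma$ is injective on separated sets. Indeed, given two different ones, remove their common elements, and let $k$ be the largest element left in either. One of the remaining sums is at least $a_k$, and the other is less than $a_k$.

The blocks $I_j:=\Z\cap(N_j/2,N_j]$ are disjoint, and $|I_j|\geq N_j/2$. Put $r_j:=\lfloor N_j/N_1\rfloor$. Let $\U_0$ be the family of separated subsets of $\bigcup_iI_i$ having exactly $r_i$ elements in each $I_i$. For $1\leq j\leq J$, define $\U_j$ in the same way, but with $r_j+1$ elements in $I_j$.

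Since $\sum_ir_i\leq2N_J/N_1$, a set with at most $\sum_ir_i$ elements is within distance $M$ of at most
$$(2M+1)\cdot2N_J/N_1\leq N_1/4$$
integers. Consequently $\U_0$ is nonempty, by choosing elements one at a time. Moreover, each $U\in\U_0$ extends to a member of $\U_j$ in at least $N_j/4$ ways. Each member of $\U_j$ arises from exactly $r_j+1\leq2N_j/N_1$ members of $\U_0$. Hence $|\U_j|\geq N_1|\U_0|/8$.

Let $E:=-\Sigma(\U_0)$ and $F:=\bigcup_{j=1}^J-\Sigma(\U_j)$. Injectivity of $\Sigma$ gives the bound on $|F|$. If $y=-\Sigma(U)$ with $U\in\U_j$, then $y+a_k\in E$ for every $k\in U\cap I_j$. There are $r_j+1\geq N_j/N_1$ such $k$.
\end{proof}
We transfer this to an arbitrary system by a Rokhlin tower argument in the spirit of Conze \cite{Conze}, keeping track of integrability.
\begin{lemma}
\label{diverge}
Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing. Suppose that for every $i\geq2$ the set $\S\subset\N$ contains a separating chain with $N_1\geq i$ and $J\geq4^i\phi(iN_1)$. Then every non-atomic ergodic system carries an $f\geq0$ in $L\phi(L)$ with $\limsup_{N\in\S}A_Nf=\infty$ a.e.
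\end{lemma}
\begin{proof}
Fix $i$, and take $E$ and $F$ from Proposition \ref{sumset}. Note that $|F|\geq i$. Take a Rokhlin tower so tall, and filling so much of $X$, that its levels at distance more than $\max_{y\in F}|y|$ from both ends cover all but $e^{-i}$ of $X$. Form $\Omega$ by including each level of the tower independently with probability $i/|F|$. Put
$$E_i:=\bigcup_{y\in E}\tau^y\Omega,\qquad F_i:=\bigcup_{y\in F}\tau^y\Omega.$$
The expected measure of $E_i$ is at most $i|E|/|F|\leq8i/(JN_1)$. The expected measure of $X\setminus F_i$ is at most $e^{-i}+(1-i/|F|)^{|F|}\leq2e^{-i}$. By Markov's inequality we can fix $\Omega$ so that
$$P(E_i)\leq24i/(JN_1),\qquad P(X\setminus F_i)\leq6e^{-i}.$$
The function $f_i:=iN_1\chi_{E_i}$ satisfies $\max_jA_{N_j}f_i\geq i$ on $F_i$, and $\int f_i\,\phi(f_i)\,dP\leq24i^24^{-i}$.

By the Borel--Cantelli lemma, almost every point lies in finitely many $E_i$ and in all but finitely many $F_i$. Therefore $f:=\sup_if_i$ satisfies $f\phi(f)\leq\sum_if_i\phi(f_i)$ a.e., and it has the required properties.
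\end{proof}
\begin{lemma}
\label{ratiolemma}
Let $N_1,\dots,N_J$ be a doubling chain with $N_1\geq2$, and let $72(N_J/N_1)^2\log N_J\leq K\leq N_J$. If $a_{k+1}/a_k\geq1+K/k$ for $N_1/4<k\leq N_J$, then the chain is separating.
\end{lemma}
\begin{proof}
Put $\delta:=K/N_J\in[1/N_J,1]$ and $M:=\lceil2\delta^{-1}\log N_J\rceil$. Then
$$M\leq3\delta^{-1}\log N_J\leq N_1^2/(24N_J)\leq N_1/24.$$
For $N_1/2<k\leq N_J$ we get $a_k/a_{k-M}\geq(1+\delta)^M\geq e^{\delta M/2}\geq N_J\geq1/\delta$. Thus $a_{k+1}-a_k\geq\delta a_k\geq a_{k-M}$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{negative}]
Fix $J$ and let $N_j:=2^jn$. Under (\ref{lag}), the number
$$M:=1+\max_{n<k\leq2^Jn}(k-\ell(k))$$
is $o(n)$, so the chain is separating for large $n$. Under (\ref{ratio}), the same conclusion follows from Lemma \ref{ratiolemma} with $K=72\cdot4^J\log N_J$. Now apply Lemma \ref{diverge} with $\phi=1$ and $\S=\N$.
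\end{proof}
\begin{proof}[Proof of Corollary \ref{meet}]
For (i), apply Theorem \ref{positive} with $g(k)=2^k$ and with $\epsilon/2$ in place of $\epsilon$. If $\ell=\lfloor k/(\log k)^\epsilon\rfloor$ and $k$ is large, then
$$a_\ell\leq C+6\ell\,2^{\ell(\log\ell)^{\epsilon/2}}\leq2^k\leq a_{k+1}-a_k.$$
The negative half of (i) is Theorem \ref{negative}.

For the existence statements in (ii) and (iii), take $g(k)=\exp(k^\gamma)$ with exponent $\epsilon/(2\gamma)$, and $g(k)=\exp((\log k)^c)$ with exponent $1$, respectively.

Finally, suppose that $\log(a_{k+1}-a_k)\sim k^\gamma$. Then $\log a_k\sim k^\gamma$ as well. So for each $\delta\in(0,1)$ we have $a_{\lfloor(1-\delta)k\rfloor}\leq a_{k+1}-a_k$ for large $k$. The largest $\ell(k)\leq k$ with $a_{\ell(k)}\leq a_{k+1}-a_k$ therefore satisfies (\ref{lag}).
\end{proof}

\section{Threshold Result: Orlicz Classes and Subsequences}
We now prove Theorem \ref{threshold}. Constants may depend on $\omega$. Both halves of the proof show that the times $N$ which interact with a given height $t$ fill a window of multiplicative length about a power of $\omega(t)$.

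\medskip
We begin with necessity. Let $\{a_k\}$ be any sequence in the class considered. We claim that for some $\theta>0$, every doubling chain with $N_1$ sufficiently large and
\begin{equation}
\label{window}
N_J\leq N_1\,\omega(N_1)^\theta
\end{equation}
is separating. Let $K:=\omega(N_1/4)$. By (\ref{omega}), for $\theta\leq1$ and large $N_1$,
$$K\leq N_J,\qquad\omega(N_1)\leq K^{1/c},\qquad\log N_J\leq2\log N_1\leq CK^{1/(1+c)}.$$
Choose $\theta\leq1$ so that $2\theta/c+1/(1+c)<1$. Then $72(N_J/N_1)^2\log N_J\leq K$ for large $N_1$, and Lemma \ref{ratiolemma} proves the claim.

Suppose that the condition in (a) fails. Given $i$, there are arbitrarily large $t$ with $4^i\phi(t)\leq c\theta\log\omega(t)$. For such a $t$, put
$$N_1:=\lceil\sqrt t\,\rceil,\qquad J:=\lfloor\theta\log_2\omega(N_1)\rfloor+1,\qquad N_j:=2^{j-1}N_1.$$
Then (\ref{window}) holds. For $t$ large we also have $iN_1\leq t$, and hence $J\geq c\theta\log\omega(t)\geq4^i\phi(iN_1)$. Lemma \ref{diverge} with $\S=\N$ gives the required divergence.

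Suppose that the condition in (b) fails. Then the sets $\S\cap[n,n\omega(n)]$ contain arbitrarily long doubling chains, necessarily with $n$ arbitrarily large. Cover $[n,n\omega(n)]$ by $\lceil1/\theta\rceil$ intervals of the form $[n',n'\omega(n)^\theta]$. One of them contains a fixed fraction of the chain, and this subchain satisfies (\ref{window}) because $\omega$ is nondecreasing. Lemma \ref{diverge} now applies with $\phi=1$.

\medskip
For sufficiency we use a random sequence, following the method of Bourgain \cite{Bour}. Put
$$\epsilon_k:=\omega(k)/k,\qquad b_1:=2,\qquad b_{k+1}:=(1+\epsilon_k)^2b_k,\qquad s_k:=\epsilon_kb_k.$$
Choose the $a_k$ independently, with $a_k$ uniform on the integers in $[b_k,b_k+s_k]$. Then $a_{k+1}/a_k\geq1+\epsilon_k$ for every $k$. Let $\mu_N:=N^{-1}\sum_{k\leq N}\delta_{a_k}$ and $\nu_N:=\E\mu_N$, so that $A_Nf=\mu_Nf$.

We have $\log b_{N+1}\leq C\omega(N)\log N$ for $N\geq2$. By Lemma \ref{sample} with $D=1$ and the Borel--Cantelli lemma, we may fix the sequence so that
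\begin{equation}
\label{randomfourier}
\|\hat\mu_N-\hat\nu_N\|_\infty^2\leq C\,\frac{\omega(N)\log N}N\qquad(N\geq2).
\end{equation}
Next, $s_1\geq2$ and
$$s_{k+1}/s_k\geq(1+1/k)^2\,k/(k+1)=1+1/k,$$
so $s_k$ increases to infinity. Consider the function on the nonnegative integers equal to $2/s_1$ on $[0,b_1)$, to $2/s_k$ on $[b_k,b_{k+1})$ for $k\leq N$, and to $0$ thereafter. It is nonincreasing and dominates $N\nu_N$. Its sum is at most $CN$, since $b_{k+1}-b_k=(2+\epsilon_k)s_k$ and $\epsilon_k$ is bounded. Hence
\begin{equation}
\label{smooth}
\sup_N|\nu_Nf|\leq CM_1f.
\end{equation}
Because $s_k\to\infty$, we have $\nu_Nf\to0$ uniformly when $f=v-v\circ\tau$ with $v$ bounded. Together with (\ref{smooth}), this gives $\nu_Nf\to\E[f|\I]$ a.e.\ for every $f\in L^1(X)$.

Now let $f$ be bounded. By (\ref{randomfourier}) and (\ref{omega}), the norms $\|(\mu_N-\nu_N)f\|_2^2$ are summable along $N=\lfloor j^{3/c}\rfloor$. Consecutive terms of this sequence of times have ratio tending to $1$. Therefore $A_Nf\to\E[f|\I]$ a.e.\ as $N\to\infty$ through all integers.

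To pass to unbounded functions, put $H_j:=2^j/(j^3\omega(2^j))$. For a set $\J$ of positive integers, let
$$n_\J(t):=|\{j\in\J:\ H_j<t\leq2^j\}|.$$
\begin{lemma}
\label{modular}
There is a constant $C$ such that for every $\J$ and every $f\geq0$,
$$P\Big\{\sup_{j\in\J}A_{2^j}f>3\Big\}\leq C\int f\,\big(1+n_\J(f)\big)\,dP.$$
\end{lemma}
\begin{proof}
Write $f=f_j'+f_j''+f_j'''$ by restricting to $\{f\leq H_j\}$, $\{H_j<f\leq2^j\}$ and $\{f>2^j\}$. The functions $\mu_{2^j}f_j'''$ all vanish outside a set of measure at most $\sum_j2^jP\{f>2^j\}\leq2\|f\|_1$. For the intermediate values,
$$\sum_{j\in\J}P\{\mu_{2^j}f_j''>1\}\leq\sum_{j\in\J}\|f_j''\|_1=\int f\,n_\J(f)\,dP.$$
The functions $\nu_{2^j}f_j'$ are controlled by (\ref{smooth}). Finally, (\ref{randomfourier}) gives
$$\sum_j\|(\mu_{2^j}-\nu_{2^j})f_j'\|_2^2\leq C\sum_j j\,\omega(2^j)2^{-j}H_j\|f\|_1\leq C\|f\|_1,$$
and Chebyshev's inequality completes the proof.
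\end{proof}
Since $H_j\to\infty$, the function $n_\J$ is bounded on bounded sets. Let $t$ be large and $H_j<t\leq2^j$. The bound $\omega(2^j)\leq2^{(1-c)j}$ gives $2^j\leq t^C$. The other two conditions in (\ref{omega}) then give $j^3\omega(2^j)\leq\omega(t)^C$. Thus, for large $t$,
\begin{equation}
\label{count}
n_\J(t)\leq|\{j\in\J:\ t\leq2^j\leq t\,\omega(t)^C\}|.
\end{equation}

For (a), take $\J$ to be all positive integers. Then $1+n_\J(t)\leq C\log\omega(t)$ for every $t$. If $f\in L\phi(L)$ and the condition in (a) holds, then $|f|\log\omega(|f|)$ is integrable. By (\ref{omega}), so is $|f|\log\omega(|f|/\lambda)$ for each $\lambda>0$.

For (b), take $\J:=\{j\geq1:\S\cap(2^{j-1},2^j]\neq\emptyset\}$. Choose an element of $\S\cap(2^{j-1},2^j]$ for each $j\in\J$. Every second one of these forms a doubling chain. The condition in (b) therefore bounds the number of $j\in\J$ with $2^j\in[n,n\omega(n)]$, uniformly in $n$. Boundedly many such intervals cover $[t,t\omega(t)^C]$, so $n_\J$ is bounded by (\ref{count}).

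In either case, $|A_Nf|\leq2A_{2^j}|f|$ for $2^{j-1}<N\leq2^j$. Apply Lemma \ref{modular} to $\lambda^{-1}|f|\chi_{\{|f|>T\}}$ and let $T\to\infty$. By dominated convergence, the supremum of $|A_N(f\chi_{\{|f|>T\}})|$ over the relevant $N$ tends to $0$ in measure. Since the averages of the bounded function $f\chi_{\{|f|\leq T\}}$ converge a.e., it follows that $A_Nf\to\E[f|\I]$ a.e.\ along those $N$. This proves Theorem \ref{threshold}.

\end{document}
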